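# A short proof of the O(log k) bound for Steiner point removal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filtser proved that every weighted graph with $k$ terminals has a minor on the terminals that preserves their distances up to a factor $O(\log k)$. We give a short, self-contained proof. We rescale the edges by their distance to the terminals and take one Voronoi partition with random head starts. The probabilistic core of the analysis is a single injection. The algorithm consists of two runs of Dijkstra's algorithm, which also improves the running time to $O(m+n\log n)$. A final section gives a short proof of the same bound for Filtser's original algorithm.

## 1. Introduction

Let $G=(V,E,w)$ be a connected undirected graph with $n$ vertices, $m$ edges, positive edge lengths $w$, and shortest-path metric $d$. Let $K\subseteq V$ be a set of $k\ge2$ *terminals*. Put $D(v)=\min_{t\in K}d(t,v)$, and note that $|D(u)-D(v)|\le d(u,v)$.

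A *terminal partition* divides $V$ into $k$ connected *clusters*, each containing one terminal. Contracting the clusters gives a minor $M$ with vertex set $K$. The *standard length* of an edge $tt'$ of $M$ is $d(t,t')$. A minor on $K$, with any edge lengths, has *distortion at most* $\alpha$ if
$$d(s,s')\le d_M(s,s')\le\alpha\, d(s,s')\qquad\text{for all }s,s'\in K.$$
The Steiner point removal problem asks for a minor on $K$ of small distortion.

### Previous results

For trees the optimal distortion is $8$ [Gup01, CXKR06]. For graphs excluding a fixed minor it is $O(1)$ [CCL+24].

For general graphs, Kamma, Krauthgamer and Nguyen [KKN15] proved $O(\log^5k)$, Cheung [Che18] proved $O(\log^2k)$, and Filtser [Fil18] proved $O(\log k)$. This is still the best upper bound. The best lower bound is $\Omega(\sqrt{\log k})$ [CCCZ26], improving on Chen and Tan [CT24].

The simplest proof of the upper bound that I know is Filtser's second one [Fil19]. It shows that his Noisy-Voronoi algorithm, later renamed Relaxed-Voronoi, has distortion $O(\log k)$ with probability at least $1-1/k$. A variant runs in time $O(m+\min\{m,nk\}\log n)$. Filtser, Krauthgamer and Trabelsi [FKT19] used the same algorithm to simplify several related theorems, but not this one.

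### What is new

The $O(\log k)$ bound is Filtser's. The algorithm behind Theorem 1, its analysis and its running time are new.

**Theorem 1.** *Let $L=\lceil 2\log_2k\rceil$. A randomized algorithm computes, in time $O(m+n\log n)$, a terminal partition and edge lengths for its minor such that, with probability at least $1-1/k$, the distortion is at most $1+102L$. The same distortion bound holds with the standard lengths.*

As usual, arithmetic operations on lengths take unit time.

The proof in [Fil19] first subdivides the edges and shows that this does not change the output. It then follows a shortest path through $k$ dependent rounds, tracking slices, detours and erasable charges. The charges are coupled to independent branching processes. These are dominated by exponential variables using a Chernoff bound, and a tail bound for sums of exponentials finishes the argument. Near-linear running time requires a second algorithm and a second pass through the analysis.

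Our proof of Theorem 1 (Sections 2–4) uses none of these steps. The partition is given by a formula, so there is no process to follow. We simply pay for every cluster that meets the path. Apart from the injection in Lemma 4, the only probabilistic tools are convexity, Markov's inequality and the union bound.

The main theorem of [Fil19] is stated for one specific algorithm. Section 5 proves that statement too, with its original parameters. That section is not needed for Theorem 1.

**Theorem 2.** *With probability at least $1-1/k$, the Noisy-Voronoi algorithm returns a minor of distortion at most $1+1200\ln k$.*

### Borrowed ideas

Clustering by random head starts is due to Miller, Peng and Xu [MPX13]. It gives connected clusters, but at a single distance scale. The random-rates clustering of Gupta and Talwar [GT13] handles all scales, but its clusters need not be connected (see the discussion in [FKT19]). Our rescaling, a discrete relative of the quasihyperbolic metric [GP76], gives both properties.

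Lemma 4 is a many-point counterpart of the tail bound in [MPVX15] on the number of clusters meeting one ball. Cutting a shortest path into blocks of length about $D/\log k$ comes from [Che18, Fil18]. Section 5 keeps Filtser's slices and detours and replaces his concentration argument.

## 2. The algorithm

Replace each edge by two opposite arcs, and delete all arcs that enter a terminal. Give the arc $(u,v)$ the *cost*
$$c(u,v)=L\cdot\frac{D(u)+w(uv)-D(v)}{D(v)}.$$
Since $|D(u)-D(v)|\le w(uv)$,
$$0\le c(u,v)\le \frac{2L\,w(uv)}{D(v)}.\tag{1}$$
Let $\rho(u,v)\in[0,\infty]$ be the least cost of a directed path from $u$ to $v$. Throughout, "cost" refers to $c$ and "length" refers to $w$.

Each terminal $t$ independently draws a *head start* $x_t\in\{0,1,2,\dots\}$ with $\Pr[x_t=i]=2^{-i-1}$. Say that $t$ *beats* $t'$ at $v$ if
$$\rho(t,v)-x_t<\rho(t',v)-x_{t'},$$
with ties decided by a fixed order on $K$. The *owner* $f(v)$ of $v$ is the terminal that beats all others at $v$. The cluster of $t$ is $f^{-1}(t)$.

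For each $v$, fix a cheapest path from $f(v)$ to $v$, and let $\lambda(v)$ be its length.

**Lemma 3.** *The clusters form a terminal partition. If $x_t\le L$ for all $t$, then $\lambda(v)\le e\,D(v)$ for all $v$.*

*Proof.* No arc enters a terminal, so each terminal owns itself. A shortest path to $v$ from a nearest terminal $t'$ has cost $0$. Hence the owner $t=f(v)$ satisfies $\rho(t,v)-x_t\le -x_{t'}\le0$, that is,
$$\rho(t,v)\le x_t.\tag{2}$$

Let $u$ lie on a cheapest path from $t$ to $v$. For every terminal $t'$ we have $\rho(t',v)\le\rho(t',u)+\rho(u,v)$, with equality for $t'=t$. So a terminal beating $t$ at $u$ would also beat it at $v$. Thus $t$ owns the whole path, and the clusters are connected.

Finally, a directed path of cost $\kappa$ from a terminal to a vertex $u$ has length at most $e^{\kappa/L}D(u)$. This holds for a path with no arcs. It is preserved when an arc $(u,v)$ is appended, because
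$$e^{\kappa/L}D(u)+w(uv)\le e^{\kappa/L}\bigl(D(u)+w(uv)\bigr)=e^{\kappa/L}\Bigl(1+\frac{c(u,v)}L\Bigr)D(v)\le e^{(\kappa+c(u,v))/L}D(v).$$
Together with (2), this gives the bound on $\lambda(v)$. ∎

Contract the clusters to obtain $M$, and give its edge $tt'$ the length
$$\min\{\lambda(u)+w(uv)+\lambda(v)\ :\ uv\in E,\ f(u)=t,\ f(v)=t'\}.\tag{3}$$
This is the length of a walk from $t$ to $t'$ in $G$, so $d_M\ge d$ on $K$. Switching to the standard lengths can only decrease $d_M$, and it preserves $d_M\ge d$. It therefore suffices to bound $d_M$ from above for the lengths (3).

## 3. Few terminals come close to winning

Fix a set $Z\subseteq V$. Call a terminal $t$ a *contender* for $Z$ if it would own some vertex of $Z$ were $x_t$ alone increased by $1$.

**Lemma 4.** *The number $C$ of contenders for $Z$ satisfies $\mathbb E\bigl[(3/2)^C\bigr]\le3^{|Z|}$.*

*Proof.* For a vector $x$ of head starts, let $A(x)$ be the set of owners of vertices of $Z$, and let $B(x)$ be the set of the other contenders. Then $C=|A(x)|+|B(x)|$ and $|A(x)|\le|Z|$.

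Given $x$ and a subset $S\subseteq B(x)$, form $y$ from $x$ by adding $1$ to the head start of every terminal in $A(x)\cup S$. We show that $y$ determines the pair $(x,S)$.

Every terminal in $A(x)$ gains $1$, and no terminal gains more. So each vertex of $Z$ keeps its owner, and $A(y)=A(x)$.

A terminal $t\notin A(x)$ is a contender exactly when an extra $1$ lets it beat the owner at some vertex of $Z$. There are two cases.

- If $t\in S$, then $t$ and the owners have all gained $1$. So $t$ is still a contender under $y$.
- If $t\notin S$, then under $y$ the extra $1$ only restores its comparisons with the owners under $x$, all of which it lost. So $t$ is not a contender under $y$.

Thus $B(y)=S$, and $x$ is recovered from $y$ by subtracting $1$ on $A(y)\cup B(y)$.

Write $p(x)=\prod_t2^{-x_t-1}$ for the probability of $x$. Then $p(y)=2^{-|A(x)|-|S|}\,p(x)$. Since the vectors $y$ are distinct,
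$$1\ \ge\ \sum_xp(x)\,2^{-|A(x)|}\sum_{S\subseteq B(x)}2^{-|S|}
\ =\ \mathbb E\bigl[2^{-|A|}(3/2)^{|B|}\bigr]
\ =\ \mathbb E\bigl[3^{-|A|}(3/2)^{C}\bigr].$$
The lemma follows from $|A|\le|Z|$. ∎

## 4. The distortion

### 4.1 Blocks

This subsection does not depend on the algorithm. Fix distinct terminals $s,s'$, a shortest path $P$ from $s$ to $s'$ of length $\ell$, and a number $0<\varepsilon\le1/10$.

Cut the vertex sequence of $P$ greedily into *blocks*. A block $Q$ consists of the first unused vertex $z_Q$ and all later vertices within distance $\varepsilon D(z_Q)$ of it. Its *height* is $h(Q)=D(z_Q)\le\ell$. For $v\in Q$,
$$(1-\varepsilon)h(Q)\le D(v)\le(1+\varepsilon)h(Q),\qquad\text{and hence}\qquad e\,D(v)\le3h(Q).\tag{4}$$
In particular, each terminal on $P$ is a block by itself, of height $0$.

The block after $Q$ starts at distance more than $\varepsilon h(Q)$ from $z_Q$, and the last block $\{s'\}$ has height $0$. Therefore
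$$\sum_Qh(Q)\le\ell/\varepsilon.\tag{5}$$

The next lemma turns bounds on counts into a bound on a sum weighted by height. It needs no independence.

**Lemma 5.** *Let $a,b>1$. Suppose random variables $N_Q\ge0$ satisfy*
$$\mathbb E\bigl[a^{\sum_{Q\in\mathcal Z}N_Q}\bigr]\le b^{|\mathcal Z|}\qquad\text{for every set }\mathcal Z\text{ of blocks}.$$
*Then $H=\sum_QN_Q\,h(Q)$ satisfies $\Pr[H\ge\theta\ell]\le b^{1/\varepsilon}a^{-\theta}$ for every $\theta$.*

*Proof.* For $r\in[0,\ell]$ put
$$Y_r=\sum_{Q:\,h(Q)>r}(N_Q\ln a-\ln b).$$
By hypothesis, $\mathbb E[e^{Y_r}]\le1$. By convexity, the average $\bar Y=\frac1\ell\int_0^\ell Y_r\,dr$ also satisfies $\mathbb E[e^{\bar Y}]\le1$. By (5),
$$\bar Y=\sum_Q\frac{h(Q)}{\ell}\,(N_Q\ln a-\ln b)\ \ge\ \frac H\ell\ln a-\frac1\varepsilon\ln b.$$
So $\mathbb E[a^{H/\ell}]\le b^{1/\varepsilon}$, and Markov's inequality finishes the proof. ∎

### 4.2 Proof of Theorem 1

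Take $\varepsilon=1/(5L)$, which is at most $1/10$ because $L\ge2$. Charge each terminal whose cluster meets $P$ to one highest block that its cluster meets. Let $N_Q$ be the number of terminals charged to $Q$, and let $H=\sum_QN_Q\,h(Q)$.

**Step 1: if $x_t\le L$ for all $t$, then $d_M(s,s')\le\ell+6H$.**

Contraction turns $P$ into a walk from $s$ to $s'$ in $M$. Extract a simple path from this walk. Its edges come from distinct edges $uv$ of $P$, and by (3) each has length at most $\lambda(u)+w(uv)+\lambda(v)$.

The terms $w(uv)$ sum to at most $\ell$. Each terminal $t$ on the simple path accounts for at most two terms $\lambda(v)$, with $v\in P$ and $f(v)=t$. If $t$ is charged to $Q$, then $v$ lies in a block no higher than $Q$. So $\lambda(v)\le3h(Q)$ by Lemma 3 and (4). Summing proves the claim.

**Step 2: $\Pr[H\ge17L\ell]\le k^{-4}$.**

We first show that a terminal $t$ owning a vertex $v\in Q$ is a contender for $\{z\}$, where $z=z_Q$. This is clear if $v=z$. Otherwise $Q$ contains no terminal, so the subpath between $z$ and $v$ can be traversed in both directions. By (1) and (4), both $\rho(z,v)$ and $\rho(v,z)$ are at most $2L\varepsilon/(1-\varepsilon)<1/2$. Hence, for every other terminal $t'$,
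$$\rho(t,z)-x_t-1\ <\ \rho(t,v)-x_t-\tfrac12\ \le\ \rho(t',v)-x_{t'}-\tfrac12\ \le\ \rho(t',z)-x_{t'}.$$
So $t$ would own $z$ if $x_t$ were increased by $1$.

It follows that, for any set $\mathcal Z$ of blocks, $\sum_{Q\in\mathcal Z}N_Q$ is at most the number of contenders for $\{z_Q:Q\in\mathcal Z\}$. By Lemma 4, we may apply Lemma 5 with $a=3/2$ and $b=3$:
$$\Pr[H\ge17L\ell]\le3^{5L}(2/3)^{17L}=\bigl(2^{17}/3^{12}\bigr)^L\le4^{-L}\le k^{-4}.$$

**Step 3: all pairs.**

Some head start exceeds $L$ with probability at most $k\,2^{-L-1}\le1/(2k)$. The event in Step 2 occurs for some pair $s,s'$ with probability at most $\binom k2k^{-4}\le1/(2k)$. Outside these two events, every pair satisfies $d_M(s,s')\le(1+102L)\,d(s,s')$.

**Running time.** We may truncate each $x_t$ at $L$, since this changes nothing on the success event of Step 3. Sampling then takes at most $kL=O(n\log n)$ coin flips.

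One run of Dijkstra's algorithm from the source set $K$ computes $D$. A second run uses the costs $c$ and starts each terminal $t$ with the key $(-x_t,t)$, comparing keys lexicographically. It computes $f$ and a forest of cheapest paths, and hence $\lambda$. With Fibonacci heaps, each run takes $O(m+n\log n)$ time [FT87]. Radix-sorting the edges by the owners of their endpoints then gives the lengths (3) in linear time. ∎

## 5. The Noisy-Voronoi algorithm: proof of Theorem 2

We recall the algorithm of [Fil19]. Order the terminals arbitrarily as $t_1,\dots,t_k$, and put $\delta=1/(20\ln k)$. Round $j=1,\dots,k$ does the following.

1. Draw $g_j\ge1$ independently, with $\Pr[g_j=i]=\frac15(\frac45)^{i-1}$. Set $R_j=(1+\delta)^{g_j}$.
2. Take the subgraph induced by $t_j$ and the unclustered non-terminals $v$ with $d(t_j,v)\le R_jD(v)$. The cluster $V_j$ is the component of $t_j$ in this subgraph.

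The output is the contracted minor $M$ with the standard lengths.

**Every vertex is clustered.** Otherwise, take a never-clustered vertex $v$ with $D(v)$ least. It has a neighbor $u$ with $D(v)=D(u)+w(uv)$, and $u$ lies in some $V_j$. Then $d(t_j,v)\le R_jD(u)+w(uv)\le R_jD(v)$. So $v\in V_j$, a contradiction.

**Blocks.** Fix $s,s'$ and use the blocks of Section 4.1 with $\varepsilon=\delta/3$. If $u,v$ lie in the same block $Q$, then $d(u,v)\le\varepsilon h(Q)\le\frac\delta2D(u)$ by (4). So for $R\ge1$,
$$d(t_j,v)\le R\,D(v)\quad\Longrightarrow\quad d(t_j,u)\le R\bigl(D(u)+2d(u,v)\bigr)\le(1+\delta)R\,D(u).\tag{6}$$

**Pieces.** We maintain a partition of the vertices of $P$ into subpaths called *pieces*, each either *open* or *closed*. These are Filtser's slices and detours. Initially the pieces are the blocks. Those consisting of a terminal are closed, and the rest are open.

If $V_j$ contains a vertex of an open piece, let $I_j$ be the subpath of $P$ from the first such vertex to the last. Remove the vertices of $I_j$ from the existing pieces, and add $I_j$ as a closed piece.

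Open pieces therefore contain only unclustered non-terminals, and each lies within one block. The ends of $I_j$ were open, so each older closed piece is either untouched or removed entirely. An open piece can split in two only if it contains all of $I_j$.

**Charges.** Condition on $g_1,\dots,g_{j-1}$. Then $V_j$ grows with $g_j$. Let $\gamma$ be the least value of $g_j$ for which $V_j$ meets an open piece. If there is no such value, round $j$ changes no piece and is not charged. Otherwise, fix an open piece $S$ and a vertex $v_j\in S$ that joins $V_j$ when $g_j=\gamma$.

If $g_j<\gamma$, no piece changes. If $g_j\ge\gamma$, charge round $j$ to the block containing $S$. In that case $v_j\in I_j$, so no piece other than $S$ can split. Given $g_j\ge\gamma$, we have $g_j\ge\gamma+1$ with probability $4/5$. When this happens, (6) and the connectedness of $S$ give $S\subseteq V_j$, so $S$ disappears.

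Fix a set $\mathcal Z$ of blocks, and consider the potential
$$\Phi=(5/4)^{\text{number of rounds charged to }\mathcal Z}\cdot2^{\text{number of open pieces within }\mathcal Z}.$$
Initially $\Phi\le2^{|\mathcal Z|}$. A round not charged to $\mathcal Z$ cannot increase $\Phi$. A round charged to $\mathcal Z$ multiplies it, in conditional expectation, by at most
$$\frac54\Bigl(\frac45\cdot\frac12+\frac15\cdot2\Bigr)=1.$$
So $\mathbb E[\Phi]\le2^{|\mathcal Z|}$ at the end.

Let $N_Q$ be the total number of rounds charged to $Q$, and let $H=\sum_QN_Q\,h(Q)$. Lemma 5 applies with $a=5/4$ and $b=2$, and gives
$$\Pr[H\ge200\,\ell\ln k]\le2^{60\ln k}(4/5)^{200\ln k}\le k^{-3}.\tag{7}$$

**The path in $M$.** Suppose that $R_j\le e$ for all $j$. At the end all pieces are closed, the first is $\{s\}$, and the last is $\{s'\}$. Associate a pair $(t_I,v_I)$ with each final piece $I$. This pair is $(t_j,v_j)$ if $I=I_j$, and $(t,t)$ if $I=\{t\}$ was closed initially.

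Both ends of $I$ lie in the cluster of $t_I$. So the terminals of consecutive pieces are equal or adjacent in $M$. The vertices $v_I$ occur in order along $P$. If round $j$ was charged to $Q$, then $d(t_j,v_j)\le e\,D(v_j)\le3h(Q)$ by (4). The triangle inequality now gives
$$d_M(s,s')\le\ell+2\sum_Id(t_I,v_I)\le\ell+6H.$$

Finally, $R_j>e$ requires $g_j>20\ln k$. This happens for some $j$ with probability at most
$$k\,(4/5)^{20\ln k-1}\le\tfrac54k^{-3}\le\frac1{2k}.$$
The event in (7) occurs for some pair with probability at most $\binom k2k^{-3}\le1/(2k)$. Outside these two events, the distortion is at most $1+1200\ln k$. ∎

## References

- [CCCZ26] K. Chandrasekaran, C. Chekuri, Q. Chen, W. Zhu. Improved lower bound for Steiner point removal. arXiv:2610.00177, 2026.
- [CCL+24] H.-C. Chang, J. Conroy, H. Le, L. Milenković, S. Solomon, C. Than. Shortcut partitions in minor-free graphs: Steiner point removal, distance oracles, tree covers, and more. SODA 2024.
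- [Che18] Y. K. Cheung. Steiner point removal: distant terminals don't (really) bother. SODA 2018.
- [CT24] Y. Chen, Z. Tan. An $\tilde\Omega(\sqrt{\log|T|})$ lower bound for Steiner point removal. SODA 2024.
- [CXKR06] T.-H. H. Chan, D. Xia, G. Konjevod, A. Richa. A tight lower bound for the Steiner point removal problem on trees. APPROX 2006.
- [Fil18] A. Filtser. Steiner point removal with distortion $O(\log k)$. SODA 2018. arXiv:1706.08115.
- [Fil19] A. Filtser. Steiner point removal with distortion $O(\log k)$ using the Relaxed-Voronoi algorithm. SIAM J. Comput. 48 (2019), 249–278. arXiv:1808.02800.
- [FKT19] A. Filtser, R. Krauthgamer, O. Trabelsi. Relaxed Voronoi: a simple framework for terminal-clustering problems. SOSA 2019. arXiv:1809.00942.
- [FT87] M. L. Fredman, R. E. Tarjan. Fibonacci heaps and their uses in improved network optimization algorithms. J. ACM 34 (1987).
- [GP76] F. W. Gehring, B. P. Palka. Quasiconformally homogeneous domains. J. Analyse Math. 30 (1976).
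- [GT13] A. Gupta, K. Talwar. Random rates for 0-extension and low-diameter decompositions. arXiv preprint, 2013.
- [Gup01] A. Gupta. Steiner points in tree metrics don't (really) help. SODA 2001.
- [KKN15] L. Kamma, R. Krauthgamer, H. L. Nguyen. Cutting corners cheaply, or how to remove Steiner points. SIAM J. Comput. 44 (2015), 975–995.
- [MPVX15] G. L. Miller, R. Peng, A. Vladu, S. C. Xu. Improved parallel algorithms for spanners and hopsets. SPAA 2015. arXiv:1309.3545.
- [MPX13] G. L. Miller, R. Peng, S. C. Xu. Parallel graph decompositions using random shifts. SPAA 2013.
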